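# The Step-Size Threshold of the Stochastic Average Gradient Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the admissible step sizes of the stochastic average gradient method (SAG). For an average of $n$ convex $L$-smooth functions, we prove that SAG converges with the step size $1/L$ used in practice, and that no larger constant gives convergence in expectation for all $n$. The threshold lies between $(1+\frac1{4n})/L$ and $\frac{2n}{2n-1}/L$, and it equals the second value on quadratics. We treat SAG as a heavy-ball method with momentum $1-1/n$ and compute the norm of the Volterra kernel through which its noise is fed back.

The argument also allows a proximal term and arbitrary sampling probabilities. Proximal SAG with Lipschitz sampling has complexity $O((n+\bar L/\mu)\log(1/\epsilon))$, where $\bar L$ is the average smoothness constant, and its last iterate converges at rate $O(1/k)$ without strong convexity. This answers the questions on step size, proximal steps and non-uniform sampling left open by Schmidt, Le Roux and Bach.

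---

The stochastic average gradient method [Le Roux et al., 2012; Schmidt et al., 2017] started the study of variance reduction for finite sums. It stores the last gradient computed for each sample and moves along the average of this table. Its standard guarantee requires the step size $1/(16L)$ and rests on a Lyapunov function found by computer. Its authors recommend $1/L$, which is also the default in scikit-learn [Pedregosa et al., 2011]. To our knowledge no theorem covers this choice. The obstacle is that the search direction is biased, and the same obstacle has held back the analysis of proximal steps and of non-uniform sampling.

We approach these questions with an idea of Paquette and Paquette [2021]. They showed that, in a diffusion model of stochastic momentum on least squares, the loss solves a Volterra equation. The forcing term describes the noiseless method, and the kernel describes how past error returns as noise. The method converges when the kernel has norm less than one. We show that SAG is governed by the same mechanism. If sample $i$ has smoothness $L_i$ and is drawn with probability $p_i$, and the step size is $\gamma$, then the role of the kernel norm is played by

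$$
\kappa_i \overset{\text{def}}{=} \frac{\gamma L_i}{n p_i}. \tag{0.1}
$$

For general convex functions there is no closed equation for the loss. The norm of the kernel nevertheless survives as an energy inequality, valid at every finite $n$. We prove that SAG converges whenever all $\kappa_i\le 1$, and that it can fail as soon as one $\kappa_i\ge 2/(2-p_i)$.

> **Algorithm 1** (proximal SAG with arbitrary sampling).
>
> **Given:** a step size $\gamma>0$ and probabilities $p_1,\dots,p_n>0$.
>
> **Initialize:** $x_0\in\mathbb R^d$ and a table $y_1^0,\dots,y_n^0\in\mathbb R^d$.
>
> **For** $k\ge0$, set
> $$Y_k=\frac1n\sum_{i=1}^n y_i^k,\qquad x_{k+1}=\operatorname{prox}_{\gamma R}(x_k-\gamma Y_k).$$
> Draw $i_{k+1}$ from $(p_i)$, independently of the past. Put $y_i^{k+1}=\nabla f_i(x_{k+1})$ for $i=i_{k+1}$, and $y_i^{k+1}=y_i^k$ otherwise.

## 1 Motivation and related work

We study the composite problem

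$$
\min_{x\in\mathbb R^d}\ \Big\{\Psi(x)=F(x)+R(x)\Big\},\qquad F=\frac1n\sum_{i=1}^n f_i, \tag{1.1}
$$

and write $L=\max_iL_i$ and $\bar L=\frac1n\sum_iL_i$. The original SAG is Algorithm 1 with $R=0$ and $p_i=1/n$. Three questions go back to Schmidt et al. [2017].

1. Does SAG converge with $\gamma=1/L$, and how large can $\gamma$ be?
2. Does proximal SAG keep the complexity $O((n+L/\mu)\log(1/\epsilon))$? This case is also marked as unproved by Defazio et al. [2014a].
3. Does sampling according to the $L_i$ replace $L$ by $\bar L$? Schmidt et al. support this with a heuristic argument and experiments. SAG does not reweight the sampled gradient, so the usual importance-sampling proofs do not apply.

**Table 1: Guarantees for SAG on convex problems.** Step sizes are for uniform sampling.

| Reference | Step size | Proximal term | Sampling | Guarantee |
|---|---|---|---|---|
| Le Roux et al. [2012] | $1/(2nL)$ | no | uniform | linear rate |
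| Schmidt et al. [2017] | $1/(16L)$ | no | uniform | linear rate; $O(1/k)$, averaged iterate |
| Morin and Giselsson [2022] | $<1/(2L)$ | no | uniform | almost sure convergence |
| Driggs et al. [2022] | $O(1/(nL))$ | yes | uniform | linear and sublinear rates |
| **This paper** | $\le 1/L$ | yes | arbitrary | linear rate; $O(1/k)$, last iterate; almost sure convergence |

**Why $1/L$? The obstruction.** Under uniform sampling the table average obeys

$$
Y_{k+1}=\Big(1-\frac1n\Big)Y_k+\frac1n\nabla F(x_{k+1})+\zeta_{k+1},
$$

where $\zeta_{k+1}$ is a martingale increment. This is the dimension-adjusted heavy-ball method of Paquette and Paquette [2021] with their parameter $\theta=1$, driven by a different noise. For rows of squared norm $L$, their kernel has norm $\gamma L/2$. In SAG every update adds one random gradient and removes another, which suggests that the norm doubles to $\gamma L$. This heuristic is not used in the proofs, but Theorems 1 and 2 confirm its prediction. In particular, the expected error fails to converge just above $1/L$ on every row-normalized least squares problem of large effective rank.

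**Why $1/L$? The guarantee.** To leave the quadratic setting, we regard each stored gradient as the slope of an affine function below $f_i$. The gap between $f_i$ and this affine function bounds the noise that sample $i$ injects when it is refreshed. The gap grows only at the expense of the kinetic energy of the iterate, and a refresh erases it. Comparing what a refresh injects with what it erases gives exactly (0.1). A proximal step can only remove kinetic energy, so it costs nothing.

**Related work.** SAG randomizes the incremental aggregated gradient method of Blatt et al. [2007]. Proximal versions of that method are analyzed through worst-case delays, which leads to complexities of order $nL/\mu$ [Vanli et al., 2018]. The resemblance between SAG and momentum was already noted by Le Roux et al. [2012]. Hu et al. [2017] studied SAG and its relatives through linear matrix inequalities. The results closest to ours are the last three earlier entries of Table 1.

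For unbiased estimators, proximal steps and importance sampling are well understood. See Xiao and Zhang [2014] for SVRG, and Defazio et al. [2014a], Schmidt et al. [2015] and Qian et al. [2019] for SAGA. Our contribution is to obtain these guarantees for SAG itself, up to its threshold.

Volterra equations for SGD in high dimension were developed by Paquette et al. [2021]. Tables of lower models are the basis of MISO and Finito [Mairal, 2015; Defazio et al., 2014b], and Bregman divergences at the stored points appear in the analysis of SAGA. We combine these ingredients with the kinetic energy of the iterate.

## 2 Composite finite-sum problem

**Assumption 1** (Objective). We have $n\ge2$. Each $f_i:\mathbb R^d\to\mathbb R$ is convex with $L_i$-Lipschitz gradient, where $L_i>0$. The function $R$ is proper, closed and convex. The set $X^\star$ of minimizers of $\Psi$ is nonempty, and $\Psi^\star$ denotes the minimum.

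**Assumption 2** (Initialization). Each $y_i^0$ is the slope of an affine function that lies below $f_i$.

Assumption 2 holds if $y_i^0$ is a gradient of $f_i$ at any point. It also holds for the usual choice $y_i^0=0$ whenever $f_i$ is bounded below.

**Volterra dynamics.** On orthogonal data the loss of SAG solves a convolution Volterra equation exactly.

**Theorem 1** (Volterra dynamics on orthogonal data). *Let $d=n$, $R=0$, $f_i(x)=\frac{L_i}2(x^{(i)})^2$ and $y_i^0=\nabla f_i(x_0)$. Fix $i$ with $x_0^{(i)}\neq0$, and write $p=p_i$ and $\kappa=\kappa_i$. Then $\psi(k)=\mathbb E f_i(x_k)/f_i(x_0)$ satisfies*

$$
\psi(k)=(1-p)^k(1-\kappa pk)^2+\sum_{j=1}^k\mathcal I(j)\,\psi(k-j),\qquad \mathcal I(j)=p(1-p)^{j-1}(1-\kappa pj)^2. \tag{2.1}
$$

*The kernel has norm $\|\mathcal I\|=\sum_j\mathcal I(j)=1-2\kappa+(2-p)\kappa^2$. There is a unique real $\lambda^*$ with $\sum_j\mathcal I(j)e^{\lambda^*j}=1$, and $e^{\lambda^*k}\psi(k)$ has a positive finite limit. In particular,*

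$$
\psi(k)\to0\quad\Longleftrightarrow\quad \kappa<\frac2{2-p}.
$$

*If $\kappa=1$ and $p=1/n$, then $0<\lambda^*\le n^{-2}$.*

The number $\lambda^*$ is the Malthusian exponent of (2.1).

**The kernel norm on general quadratics.** With correlated samples the equation is no longer scalar. The total feedback can still be summed in closed form.

**Theorem 2** (Threshold on quadratics). *Let $R=0$ and $p_i=1/n$. Let each $f_i$ be a convex quadratic with Hessian $H_i$, and suppose $H=\frac1n\sum_iH_i\succ0$. Denote the minimizer by $x^\star$, and set*

$$
\Omega=\Big(I+\frac\gamma2H\Big)^{-1},\qquad \tau_i=\gamma\,\big\|H_i^{1/2}\,\Omega\,H_i^{1/2}\big\|.
$$

*(a) If $\max_i\tau_i<1$ and Assumption 2 holds, then $\mathbb E\|x_k-x^\star\|^2\to0$. The condition on the $\tau_i$ holds whenever $\gamma L<\frac{2n}{2n-1}$.*

*(b) Let $f_i(x)=\frac12(a_i^\top x-b_i)^2$, so that $\tau_i=\gamma a_i^\top\Omega a_i$. If $\min_i\tau_i\ge1$, the initial table is zero and $x_0\ne x^\star$, then $\mathbb E\|x_k-x^\star\|^2\not\to0$.*

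For least squares, the mean of the $\tau_i$ is $\sum_j\gamma\lambda_j/(1+\gamma\lambda_j/2)$, where the $\lambda_j$ are the eigenvalues of $H$. When the $\tau_i$ are all equal, convergence is therefore decided by the spectrum alone.

If $\|a_i\|^2=L$ for all $i$, then $\tau_i\ge\gamma L/(1+\gamma\lambda_{\max}(H)/2)$. So SAG converges in mean square below the first of the two values

$$
\frac{2}{2L-L/n}\ \le\ \frac2{2L-\lambda_{\max}(H)}, \tag{2.2}
$$

and fails to do so from the second on. Both are close to $1/L$ when $\lambda_{\max}(H)\ll\operatorname{tr}H=L$.

## 3 Main results

We now return to the general problem (1.1). All proofs are in the supplementary material.

### 3.1 Convergence threshold

Define the *margin*

$$
\eta\overset{\text{def}}{=}\min\Big\{1,\ \min_i\Big(\frac{2}{1+\sqrt{1-p_i}}-\kappa_i\Big)\Big\}. \tag{3.1}
$$

Since

$$
\frac2{1+\sqrt{1-p}}=1+\frac{p}{(1+\sqrt{1-p})^2}>1+\frac p4, \tag{3.2}
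$$

the margin is positive whenever all $\kappa_i\le1$.

**Theorem 3** (Convergence threshold). *Suppose Assumptions 1 and 2 hold and $\eta>0$. Then $x_k$ converges almost surely to a point of $X^\star$, and $\mathbb E\Psi(x_k)\to\Psi^\star$.*

*Conversely, suppose $\kappa_i\ge2/(2-p_i)$ for some $i$. Then there is a strongly convex quadratic problem with the same constants $L_1,\dots,L_n$, satisfying both assumptions, on which $\mathbb E\Psi(x_k)\not\to\Psi^\star$.*

For uniform sampling, let $\gamma^\star_n$ be the supremum of the $\gamma$ such that every step size in $(0,\gamma)$ gives convergence in expectation on all problems with $L_i\le L$. Theorem 3 gives

$$
1+\frac1{4n}\ <\ \gamma_n^\star L\ \le\ 1+\frac1{2n-1}.
$$

By Theorem 2, the upper bound is the exact threshold on strongly convex quadratics.

### 3.2 Complexity analysis

Let $p_{\min}=\min_ip_i$. The constant $C_0$ below is the initial value of a Lyapunov function and is defined in (D.5). Consider the standard setting of uniform sampling, $f_i\ge0$, a zero table and $x_0\in\operatorname{arg\,min}R$. There it satisfies

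$$
C_0\le\frac{\operatorname{dist}(x_0,X^\star)^2}{2\gamma}+\frac{6nF(x_0)}{\eta^2}. \tag{3.3}
$$

**Theorem 4** (Rates for the last iterate). *Suppose Assumptions 1 and 2 hold and $\eta>0$.*

*(a) For all $k\ge1$,*
$$
\mathbb E\Psi(x_{k+1})-\Psi^\star\le\frac{2C_0}{k}.
$$
*Moreover, the left side is $o(1/k)$.*

*(b) Suppose also that $\Psi(x)-\Psi^\star\ge\frac\mu2\operatorname{dist}(x,X^\star)^2$ for all $x$, with $\mu>0$. Then*
$$
\mathbb E\Psi(x_{k+1})-\Psi^\star\le C_0\Big(1+\frac1N\Big)^{-k},\qquad N=\frac1{\gamma\mu}+\frac4{\eta\,p_{\min}}.
$$

The hypothesis in (b) holds if $\Psi$ is $\mu$-strongly convex. The algorithm does not need to know $\mu$. Table 2 follows by substitution in (3.1) and (3.2).

**Table 2: Iteration complexity $O(N\log(C_0/\epsilon))$ of proximal SAG.**

| Sampling $p_i$ | Step size $\gamma$ | Margin $\eta$ at least | $N$ at most |
|---|---|---|---|
| $1/n$ | $1/L$ | $1/(4n)$ | $L/\mu+16n^2$ |
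| $1/n$ | $c/L$, with $0<c<1$ | $1-c$ | $L/(c\mu)+4n/(1-c)$ |
| $(L_i+\bar L)/(2n\bar L)$ | $1/(4\bar L)$ | $1/2$ | $4\bar L/\mu+16n$ |

**Conclusions from the analysis.** The three rows answer the three questions of Section 1. The term $n^2$ in the first row is unavoidable. In the example of Theorem 1 with all $L_i=L$, we have $L/\mu=n$, yet at $\gamma=1/L$ the expected loss needs order $n^2$ iterations to shrink by a constant factor. The default step size is thus convergent but nearly critical. Any fixed fraction of it restores the complexity $O((n+L/\mu)\log(1/\epsilon))$.

**Future directions.** For non-quadratic problems we have located $\gamma_n^\star L$ only within a window of width about $1/(4n)$, and its exact value remains open. Our negative results concern the expected error. Individual runs may converge for larger steps, and the almost sure threshold is a separate question.

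---

# Supplementary material

The proofs are arranged in four parts.

1. Appendix A derives and solves the Volterra equation (Theorem 1).
2. Appendix B sets up the table of affine models and treats quadratics (Theorem 2).
3. Appendix C proves the energy inequality for convex functions.
4. Appendix D deduces convergence and rates (Theorems 3 and 4).

We write $\mathbb E_k$ for the expectation given $i_1,\dots,i_k$. These indices determine the table $y^k$ and both $x_k$ and $x_{k+1}$. Every random variable at a fixed time takes finitely many values, so all expectations are finite.

## A Analysis of the Volterra equation

We use the discrete renewal theorem [Feller, 1968, Chapter XIII]. Suppose $u_k=b_k+\sum_{j=1}^kw_ju_{k-j}$, where $b_k\ge0$ is summable and $(w_j)_{j\ge1}$ is an aperiodic probability distribution with finite mean. Then $u_k\to\sum_jb_j/\sum_jjw_j$.

*Proof of Theorem 1.* Only the table entry $y_i$ moves the coordinate $x^{(i)}$. Let $\sigma\ge1$ be the first time at which $i$ is drawn, so that $\Pr(\sigma=j)=p(1-p)^{j-1}$. Since $\gamma L_i/n=\kappa p$,

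$$
x_j^{(i)}=(1-\kappa pj)\,x_0^{(i)}\qquad\text{for }j\le\sigma .
$$

At time $\sigma$ the entry $y_i$ is again the gradient at the current point, so the coordinate restarts from its new value. Conditioning on $\sigma$ and using linearity gives (2.1).

The first three moments of $\sigma$ are $1/p$, $(2-p)/p^2$ and $(6-6p+p^2)/p^3$. Hence

$$
\|\mathcal I\|=\mathbb E(1-\kappa p\sigma)^2=1-2\kappa+(2-p)\kappa^2 .
$$

As $\lambda$ increases from $-\infty$ to $-\log(1-p)$, the sum $\sum_j\mathcal I(j)e^{\lambda j}$ increases continuously from $0$ to $\infty$. So $\lambda^*$ exists and is unique. It is positive exactly when $\|\mathcal I\|<1$, that is, when $\kappa<2/(2-p)$.

Multiply (2.1) by $e^{\lambda^*k}$. The new kernel is a probability distribution with exponential tails. It is aperiodic because $\mathcal I$ vanishes at no more than one point. The new forcing term is summable and equals $1$ at $k=0$. The renewal theorem gives a positive finite limit for $e^{\lambda^*k}\psi(k)$.

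Finally, let $\kappa=1$ and $p=1/n\le\frac12$. The moments above give $\|\mathcal I\|=1-p$ and $\sum_jj\mathcal I(j)=(1-p)(3-p)/p$. Jensen's inequality yields $1\ge(1-p)e^{\lambda^*(3-p)/p}$. Therefore

$$
\lambda^*\le\frac{-p\log(1-p)}{3-p}\le p^2. \qquad\blacksquare
$$

## B The table of affine models

### B.1 One-step relations

Put $\beta_i=L_i/n$. By Assumption 2 we can choose an affine function $\ell_i^0\le f_i/n$ with slope $y_i^0/n$. When $i$ is drawn at time $k+1$, let $\ell_i^{k+1}$ be the tangent of $f_i/n$ at $x_{k+1}$. Otherwise let $\ell_i^{k+1}=\ell_i^k$. These functions appear only in the analysis. The *model error*

$$
e_i^k=\frac{f_i}{n}-\ell_i^k
$$

is nonnegative, convex and $\beta_i$-smooth. We record its values and gradients before and after the step:

$$
S_i^k=e_i^k(x_k),\quad s_i^k=\nabla e_i^k(x_k),\qquad D_i^k=e_i^k(x_{k+1}),\quad \delta_i^k=\nabla e_i^k(x_{k+1}).
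$$

The superscript $k$ is omitted when no confusion can arise. We also define

$$
v_k=\frac{x_k-x_{k+1}}\gamma,\qquad P_k=\sum_iD_i^k,\qquad \Delta_k=\Psi(x_{k+1})-\Psi^\star,\qquad m_k=\Delta_k-P_k.
$$

For a convex $\beta$-smooth function $e$ we have [Nesterov, 2004, Theorem 2.1.5]

$$
e(x)\ge e(x')+\langle\nabla e(x'),x-x'\rangle+\frac1{2\beta}\|\nabla e(x)-\nabla e(x')\|^2 .
$$

If also $e\ge0$, then $0\le e(x-\nabla e(x)/\beta)\le e(x)-\|\nabla e(x)\|^2/(2\beta)$. Applied to $e_i^k$, these two facts give

$$
\gamma\langle v_k,\delta_i\rangle\le S_i-D_i-\frac{\|\delta_i-s_i\|^2}{2\beta_i}, \tag{B.1}
$$

$$
\|\delta_i\|^2\le2\beta_iD_i,\qquad\|s_i\|^2\le2\beta_iS_i. \tag{B.2}
$$

**Lemma B.1.** *Let $\gamma>0$ be arbitrary. On the event $\{i_{k+1}=j\}$ the following hold.*

1. *$Y_{k+1}=Y_k+\delta_j^k$. The pair $(S_i^{k+1},s_i^{k+1})$ equals $(0,0)$ if $i=j$, and $(D_i^k,\delta_i^k)$ otherwise.*
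2. *$\|v_{k+1}\|\le\|v_k+\delta_j^k\|$.*
3. *$m_{k+1}\le m_k+D_j^k-\gamma\|v_{k+1}\|^2$.*
4. *$\|x_{k+1}-x^\star\|^2\le\|x_k-x^\star\|^2-2\gamma m_k$ for every $x^\star\in X^\star$.*

*Proof.* Part 1 restates the refresh rule.

For part 2, the optimality condition of the proximal step says that $\xi_k=v_k-Y_k$ lies in $\partial R(x_{k+1})$. We have $x_{k+2}-x_{k+1}=-\gamma v_{k+1}$, so monotonicity of $\partial R$ gives $\langle\xi_{k+1}-\xi_k,v_{k+1}\rangle\le0$. By part 1, $v_{k+1}=v_k+\delta_j^k+\xi_{k+1}-\xi_k$. Hence $\|v_{k+1}\|^2\le\langle v_{k+1},v_k+\delta_j^k\rangle$, and Cauchy–Schwarz gives part 2.

For the other two parts, let $M_k=\sum_i\ell_i^k+R$. This convex function satisfies

$$
M_k\le\Psi,\qquad M_k(x_{k+1})=\Psi^\star+m_k,\qquad v_k\in\partial M_k(x_{k+1}).
$$

The subgradient inequality for $M_{k+1}$ at $x_{k+2}$ gives

$$
M_{k+1}(x_{k+2})+\gamma\|v_{k+1}\|^2\le M_{k+1}(x_{k+1})=M_k(x_{k+1})+D_j^k,
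$$

which is part 3. Similarly,

$$
\Psi^\star\ge M_k(x^\star)\ge M_k(x_{k+1})+\langle v_k,x^\star-x_{k+1}\rangle,
$$

so $\langle v_k,x_{k+1}-x^\star\rangle\ge m_k$. Expanding $\|x_k-x^\star\|^2=\|x_{k+1}-x^\star+\gamma v_k\|^2$ gives part 4. $\blacksquare$

### B.2 The kernel norm on quadratics

In this subsection we work under the hypotheses of Theorem 2 and put $p=1/n$. Since $R=0$, we have $v_k=Y_k$. Write $\|u\|_\Omega^2=\langle u,\Omega u\rangle$ and define

$$
K_k=\frac\gamma2\|Y_k\|_\Omega^2+p\sum_iS_i^k-\frac{p\gamma}4\|\nabla F(x_k)\|_\Omega^2 .
$$

**Lemma B.2** (Exact balance). *For every $\gamma>0$,*

$$
\mathbb E_kK_{k+1}=K_k-p\sum_i\Big(pD_i-\frac\gamma2\|\delta_i\|_\Omega^2\Big).
$$

*Proof.* Write $Y=Y_k$ and $G=\nabla F(x_{k+1})$. Then $\sum_i\delta_i=G-Y$ and $\nabla F(x_k)=G+\gamma HY$. The function $\sum_ie_i^k$ is quadratic with Hessian $H$, so

$$
\sum_iS_i=\sum_iD_i+\gamma\langle Y,G-Y\rangle+\frac{\gamma^2}2\langle Y,HY\rangle .
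$$

By Lemma B.1(1), the conditional expected increments of the three terms of $K_k$ are, in order,

$$
\begin{aligned}
&p\gamma\langle Y,\Omega(G-Y)\rangle+\frac{p\gamma}2\sum_i\|\delta_i\|_\Omega^2,\\
&-p^2\sum_iD_i-p\gamma\langle Y,G-Y\rangle-\frac{p\gamma^2}2\langle Y,HY\rangle,\\
&\frac{p\gamma^2}2\langle Y,H\Omega G\rangle+\frac{p\gamma^3}4\langle Y,H^2\Omega Y\rangle .
\end{aligned}
$$

Add them and use $I-\Omega=\frac\gamma2H\Omega$. The terms containing $G$ cancel. The remaining terms in $Y$ sum to

$$
\frac{p\gamma^2}2\Big\langle Y,H\Big(\Omega+\frac\gamma2H\Omega-I\Big)Y\Big\rangle=0. \qquad\blacksquare
$$

*Proof of Theorem 2(a).* Let $\tau=\max_i\tau_i<1$. We first show that $K_k\ge0$.

By the definition of $\tau_i$ we have $\gamma\Omega^{1/2}H_i\Omega^{1/2}\preceq\tau I$. Averaging over $i$ gives $\gamma\Omega\preceq H^{-1}$. The quadratic $\sum_ie_i^k$ is nonnegative, so its value and gradient at $x_k$ satisfy

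$$
\sum_iS_i\ge\frac12\Big\|\sum_is_i\Big\|_{H^{-1}}^2\ge\frac\gamma2\Big\|\sum_is_i\Big\|_\Omega^2 .
$$

Since $\nabla F(x_k)=Y_k+\sum_is_i$, it follows that

$$
\frac{p\gamma}4\|\nabla F(x_k)\|_\Omega^2\le\frac{p\gamma}2\|Y_k\|_\Omega^2+\frac{p\gamma}2\Big\|\sum_is_i\Big\|_\Omega^2\le\frac\gamma2\|Y_k\|_\Omega^2+p\sum_iS_i .
$$

Thus $K_k\ge0$.

Each $e_i^k$ is a nonnegative quadratic with Hessian $H_i/n$. Hence $\delta_i=(H_i/n)^{1/2}w$ for some $w$ with $\|w\|^2\le2D_i$, and so $\frac\gamma2\|\delta_i\|_\Omega^2\le p\tau D_i$. Lemma B.2 now yields

$$
p^2(1-\tau)\sum_{k\ge0}\mathbb EP_k\le K_0 .
$$

Take expectations in Lemma B.1(3), sum over $k$, and use $m_k\ge-P_k$. This shows that $\sum_k\mathbb E\|Y_k\|^2<\infty$. By (B.2), the gradient $\nabla F(x_{k+1})=Y_k+\sum_i\delta_i^k$ then tends to zero in mean square. Since $H\succ0$, so does $x_k-x^\star$.

For the last claim, $H\succeq H_i/n$ implies $\Omega\preceq(I+\frac\gamma{2n}H_i)^{-1}$. Therefore

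$$
\tau_i\le\frac{\gamma L}{1+\gamma L/(2n)},
$$

and the right side is less than $1$ exactly when $\gamma L<2n/(2n-1)$. $\blacksquare$

*Proof of Theorem 2(b).* Take $\ell_i^0=0$. Then at all times $e_i^k(x)=\frac1{2n}(a_i^\top x-t_i^k)^2$, where $t_i^0=b_i$ and a refresh at time $k+1$ sets $t_i^{k+1}=a_i^\top x_{k+1}$. Consequently $\frac\gamma2\|\delta_i\|_\Omega^2=p\tau_iD_i$, and Lemma B.2 becomes

$$
\mathbb E_kK_{k+1}=K_k+p^2\sum_i(\tau_i-1)D_i\ \ge\ K_k .
$$

Since $\frac\gamma2\Omega\prec H^{-1}$ and $x_0\ne x^\star$,

$$
\frac\gamma4\|\nabla F(x_0)\|_\Omega^2<\frac12\|\nabla F(x_0)\|_{H^{-1}}^2=F(x_0)-F(x^\star)\le F(x_0).
$$

We also have $Y_0=0$ and $\sum_iS_i^0=F(x_0)$. Hence $\mathbb EK_k\ge K_0>0$ for all $k$.

Suppose that $\mathbb E\|x_k-x^\star\|^2\to0$. Then $Y_k=(x_k-x_{k+1})/\gamma$ and $\nabla F(x_k)$ tend to zero in mean square. Moreover,

$$
\mathbb E(t_i^{k+1}-a_i^\top x^\star)^2=(1-p)\,\mathbb E(t_i^k-a_i^\top x^\star)^2+p\,\mathbb E\big(a_i^\top(x_{k+1}-x^\star)\big)^2,
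$$

so these expectations also tend to zero. Thus $\mathbb ES_i^k\to0$ and $\mathbb EK_k\to0$, a contradiction. $\blacksquare$

## C The energy inequality for convex functions

The first two terms of $K_k$, with $\Omega$ replaced by $I$, make sense for any convex problem. We weight the model errors by the sampling probabilities and add a correction that makes the endpoint $\kappa_i=1$ strictly admissible. With

$$
r_i=\sqrt{1-p_i}\in(0,1),\qquad c_i=\frac{1-r_i}{r_i},
$$

define the *energy*

$$
V_k=\frac\gamma2\|v_k\|^2+\sum_ip_i\Big(S_i^k+c_i\frac{\|s_i^k\|^2}{2\beta_i}\Big)\ \ge0. \tag{C.1}
$$

Put also $\bar D_k=\sum_ip_iD_i^k$.

**Proposition C.1** (Energy inequality). *Suppose Assumptions 1 and 2 hold and $\eta>0$. Then*

$$
\mathbb E_kV_{k+1}\le V_k-\eta\sum_ip_i^2D_i^k. \tag{C.2}
$$

*Furthermore,*

$$
V_k\ge\eta\bar D_k\qquad\text{and}\qquad\mathbb E_kV_{k+1}\le\frac\gamma2\mathbb E_k\|v_{k+1}\|^2+\bar D_k. \tag{C.3}
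$$

*Proof.* By Lemma B.1(2) and (B.1),

$$
\frac\gamma2\mathbb E_k\|v_{k+1}\|^2\le\frac\gamma2\|v_k\|^2+\sum_ip_i\Big(S_i-D_i-\frac{\|\delta_i-s_i\|^2}{2\beta_i}+\frac\gamma2\|\delta_i\|^2\Big).
$$

Young's inequality $2\langle\delta_i,s_i\rangle\le r_i\|\delta_i\|^2+r_i^{-1}\|s_i\|^2$ gives

$$
\|\delta_i-s_i\|^2\ge(1-r_i)\|\delta_i\|^2-c_i\|s_i\|^2 .
$$

Combining the two displays,

$$
\frac\gamma2\mathbb E_k\|v_{k+1}\|^2\le V_k-\sum_ip_i\Big(D_i+(1-r_i-\gamma\beta_i)\frac{\|\delta_i\|^2}{2\beta_i}\Big). \tag{C.4}
$$

Entry $i$ is left unrefreshed with probability $r_i^2$. By Lemma B.1(1) and $c_ir_i^2=r_i(1-r_i)$,

$$
\mathbb E_k\sum_ip_i\Big(S_i^{k+1}+c_i\frac{\|s_i^{k+1}\|^2}{2\beta_i}\Big)=\sum_ip_i\Big(r_i^2D_i+r_i(1-r_i)\frac{\|\delta_i\|^2}{2\beta_i}\Big). \tag{C.5}
$$

Adding (C.4) and (C.5), and using $\gamma\beta_i=\kappa_ip_i$, we obtain

$$
\mathbb E_kV_{k+1}\le V_k-\sum_ip_i\Big(p_iD_i+\big((1-r_i)^2-\kappa_ip_i\big)\frac{\|\delta_i\|^2}{2\beta_i}\Big). \tag{C.6}
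$$

If $\kappa_ip_i\le(1-r_i)^2$, the $i$-th bracket is at least $p_iD_i$. Otherwise, by (B.2), it is at least

$$
\big(p_i+(1-r_i)^2-\kappa_ip_i\big)D_i=\Big(\frac2{1+r_i}-\kappa_i\Big)p_iD_i .
$$

Here we used $p_i+(1-r_i)^2=2(1-r_i)=2p_i/(1+r_i)$. In both cases the bracket is at least $\eta p_iD_i$, which proves (C.2).

By (B.2), the right side of (C.5) lies between $\sum_ip_i(1-p_i)D_i$ and $\sum_ip_ir_iD_i\le\bar D_k$. The upper bound gives the second inequality in (C.3). The lower bound and (C.2) give

$$
V_k\ge\sum_ip_i(1-p_i+\eta p_i)D_i\ge\eta\bar D_k,
$$

since $\eta\le1$. $\blacksquare$

**Remark.** Summing (C.6) over time and using (B.2) gives

$$
\sum_{j<k}\sum_ip_i^2\,\mathbb ED_i^j\ \le\ V_0+\sum_{j<k}\sum_i\kappa_i\,p_i^2\,\mathbb ED_i^j .
$$

This has the form of a Volterra equation summed over time. The total error is at most a forcing term plus the total error multiplied by the kernel norm.

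## D Convergence and rates

Throughout this appendix, Assumptions 1 and 2 hold and $\eta>0$. Set

$$
A=\frac2{\eta\,p_{\min}},\qquad W_k=m_k+AV_k,\qquad T_k=\bar D_k+\gamma\,\mathbb E_k\|v_{k+1}\|^2 .
$$

We will use the elementary bounds

$$
\bar D_k\le P_k\le\frac{\bar D_k}{p_{\min}}\le\frac A2T_k. \tag{D.1}
$$

**Lemma D.1.** *For all $k\ge0$,*

$$
W_k\ge\Delta_k\ge0, \tag{D.2}
$$

$$
\mathbb E_kW_{k+1}\le W_k-T_k, \tag{D.3}
$$

$$
\mathbb E_kW_{k+1}\le\Delta_k+AT_k. \tag{D.4}
$$

*Proof.* By (C.3) and (D.1), $AV_k\ge2\bar D_k/p_{\min}\ge2P_k$. Since $m_k=\Delta_k-P_k$, this gives (D.2).

Lemma B.1(3) gives

$$
\mathbb E_km_{k+1}\le m_k+\bar D_k-\gamma\,\mathbb E_k\|v_{k+1}\|^2 ,
$$

and (C.2) gives $A\,\mathbb E_kV_{k+1}\le AV_k-2\bar D_k$. Their sum is (D.3).

The same bound on $m_{k+1}$, together with $\bar D_k\le P_k$, shows that $\mathbb E_km_{k+1}\le\Delta_k$. By (C.3), $\mathbb E_kV_{k+1}\le T_k$. This proves (D.4). $\blacksquare$

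Let $d_k$ denote either $\|x_k-x^\star\|^2$ for a fixed $x^\star\in X^\star$, or $\operatorname{dist}(x_k,X^\star)^2$. Define

$$
Z_k=\frac{d_k}{2\gamma}+AW_k,\qquad C_0=\frac{\operatorname{dist}(x_0,X^\star)^2}{2\gamma}+AW_0. \tag{D.5}
$$

For either choice, Lemma B.1(4) gives $d_{k+1}\le d_k-2\gamma(\Delta_k-P_k)$. For the second choice, apply it with $x^\star$ equal to the projection of $x_k$ onto $X^\star$. Combining this with (D.1) and (D.3), we get

$$
\mathbb E_kZ_{k+1}\le Z_k-\Big(\Delta_k+\frac A2T_k\Big). \tag{D.6}
$$

*Proof of Theorem 4.* Take $d_k=\operatorname{dist}(x_k,X^\star)^2$, so that $Z_0=C_0$.

(a) By (D.4) and (D.6),

$$
\sum_{k\ge1}\mathbb EW_k\le2\sum_{k\ge0}\mathbb E\Big[\Delta_k+\frac A2T_k\Big]\le2C_0 .
$$

By (D.3), the sequence $\mathbb EW_k$ is nonincreasing. A nonnegative, nonincreasing sequence with this sum is at most $2C_0/k$ and is $o(1/k)$. Now apply (D.2).

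(b) The growth condition gives $d_{k+1}\le2\Delta_k/\mu$. With (D.4) and $N=\frac1{\gamma\mu}+2A$,

$$
\mathbb E_kZ_{k+1}\le\Big(\frac1{\gamma\mu}+A\Big)\Delta_k+A^2T_k\le N\Big(\Delta_k+\frac A2T_k\Big).
$$

Inserting this in (D.6) gives $(1+1/N)\,\mathbb E_kZ_{k+1}\le Z_k$. Iterate, and use $\Delta_k\le W_k\le Z_k$. $\blacksquare$

*Proof of (3.3).* In the standard setting we may take $\ell_i^0=0$. Then $x_1=x_0$ and $v_0=0$. Also $m_0=R(x_0)-\Psi^\star\le0$, because $F\ge0$ and $x_0$ minimizes $R$. By (B.2) and $1+c_i=1/r_i\le\sqrt2$,

$$
V_0\le\frac{\sqrt2}n\sum_iS_i^0=\frac{\sqrt2}nF(x_0).
$$

Since $A=2n/\eta$, we get $AW_0\le4\sqrt2\,nF(x_0)/\eta^2\le6nF(x_0)/\eta^2$. $\blacksquare$

*Proof of Theorem 3.* Convergence in expectation follows from Theorem 4(a). For the iterates we use the standard quasi-Fejér argument, as in Combettes and Pesquet [2015].

The process $W_k$ is a nonnegative supermartingale whose mean tends to zero, so $W_k\to0$ almost surely. By (D.2), $\Psi(x_k)\to\Psi^\star$ almost surely.

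Fix $x^\star\in X^\star$ and take $d_k=\|x_k-x^\star\|^2$. By (D.6), $Z_k$ is a nonnegative supermartingale, so $\|x_k-x^\star\|$ converges almost surely. Almost surely this holds for all $x^\star$ in a countable dense subset of $X^\star$ at once. By the triangle inequality it then holds for all $x^\star\in X^\star$.

On this event the sequence $x_k$ is bounded and has a cluster point $\bar x$. Lower semicontinuity of $\Psi$ gives $\bar x\in X^\star$. Hence $\|x_k-\bar x\|$ converges, and its limit is zero.

For the converse, take the problem of Theorem 1 with $x_0=(1,\dots,1)$. It is strongly convex, satisfies both assumptions and has $\Psi^\star=0$. If $\kappa_i\ge2/(2-p_i)$, then $\mathbb E\Psi(x_k)\ge\frac1n\mathbb Ef_i(x_k)$ does not tend to zero. $\blacksquare$
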